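\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Ex}[Le]{Example}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\clos}{clos}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Iso}{I^{2,2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Smooth Approximation of Isometric Immersions of Nonconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
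We study whether a $W^{2,2}$ isometric immersion of a domain of $\R^n$ into $\R^{n+1}$ is a limit of isometric immersions that are smooth up to the boundary. By a theorem of Hornung, this is so for all piecewise $C^1$ Lipschitz domains in the plane. We prove that Hornung's theorem fails in every dimension $n\ge 3$, even for convergence in $L^1$. The domain in our example is diffeomorphic to a ball; its boundary is infinitely smooth if $n\ge 4$ and belongs to $C^{1,\alpha}$ for all $\alpha<1$ if $n=3$. We also prove that approximation is possible on every bounded strictly star-shaped domain, without any assumption on the smoothness of its boundary.
\end{abstract}

\section{Introduction}
This paper is about isometric immersions of flat domains with finite bending energy. Let $\Omega\subseteq\R^n$ be a bounded domain. A mapping $u\colon\Omega\to\R^{n+1}$ is called an isometric immersion if $(\nabla u)^T\nabla u$ is the identity matrix almost everywhere. The set of isometric immersions that belong to the Sobolev space $W^{2,2}$ is denoted by $\Iso(\Omega)$. For $n=2$, these mappings are the admissible deformations of Kirchhoff's plate theory~\cite{FJM}, and their approximation by smooth isometric immersions is used to derive plate theories from three-dimensional elasticity (see, e.g.,~\cite{Schmidt}). Convolution destroys the isometry constraint, so the known approximation theorems rely on developability: away from the regions where $u$ is affine, the domain splits into pieces of hyperplanes, called leaves, on which $\nabla u$ is constant. For $C^2$ mappings this goes back to~\cite{ChLa,HaNi}; for Sobolev mappings see~\cite{Kirchheim,Pakzad,LiuPak,JerPak}.

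Pakzad~\cite{Pakzad} proved that smooth isometric immersions are dense in $\Iso(\Omega)$ for regular convex planar domains. Hornung~\cite{HornungCR,Hornung} removed convexity: the set $\Iso(\Omega)\cap C^\infty(\clos\Omega)$ is dense in $\Iso(\Omega)$ for a class of planar Lipschitz domains that includes all piecewise $C^1$ ones. Moreover, by a theorem of M\"uller and Pakzad~\cite{MuPa}, on a planar domain of class $C^{1,\alpha}$ every mapping from $\Iso(\Omega)$ is $C^1$ up to the boundary. In higher dimensions, Liu and Pakzad established density for convex domains of class $C^1$ (Theorem 1.5 in~\cite{LiuPak}). In Remark 1.6 of the same paper, referring to Hornung's work, they suggest that neither the smoothness of the boundary nor the convexity is necessary, and leave this question open. The present paper answers it for both assumptions.

Our main result, Theorem~\ref{mainth}, shows that convexity cannot be dropped. For each $n\ge3$, it provides a domain $\Omega$ diffeomorphic to a ball and a mapping $u\in\Iso(\Omega)$ such that no element of $\Iso(\Omega)$ close to $u$ in $L^1$ has a gradient continuous up to the boundary. The domain is of class $C^\infty$ for $n\ge 4$ and of class $C^{1,\alpha}$ for all $\alpha<1$ for $n=3$. Non-density was recently discovered for immersions of negatively curved surfaces by Derfner, Kupferman, and Maor~\cite{DKM}. The obstruction in their work comes from branch points inside the surface, whereas ours comes from the shape of the boundary.

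The smoothness assumption, on the contrary, can be dropped. By Corollary~\ref{star}, density holds on every bounded strictly star-shaped domain and, in particular, on every bounded convex domain. We derive it from an interior approximation result, Theorem~\ref{interior}. Its proof uses the idea of~\cite{Pakzad,LiuPak} to mollify the one-parameter family of leaves and the curvature across them instead of the mapping itself.

\subsection{Structure of the paper}
The text consists of three parts. In the first, we quote the developability theorem and deduce two properties of leaves from it.

The second part contains the counterexample. We describe the mapping in Section~\ref{seccone} and the domain in Section~\ref{secdomain}. Section~\ref{secsections} deals with hyperplane sections of this domain; Lemma~\ref{pinning} proved there is the geometric core of the paper. The main theorem is stated and proved in Section~\ref{secmain}.

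The third part is independent of the second and contains the approximation theorems. Its final section lists the cases that our results do not cover.

\subsection{Ideas of the proof of the main Theorem~\ref{mainth}}
A leaf cannot end inside the domain: it fills a whole connected component of a hyperplane section. In a nonconvex domain, an arbitrarily small displacement of the hyperplane may make this component much larger. We use this to fix the position of the leaves.
\begin{enumerate}
\item The mapping $u$ is a cone. Its leaves lie in hyperplanes that contain a common line $l$. This line touches the domain without entering it, and the contact is weak enough for $u$ to have finite energy.
\item The domain has three saddle-shaped passages located along $l$. Two of them run below the line, and the middle one runs above it.
\item If $v$ is close to $u$, then $v$ has almost horizontal leaves. If the hyperplane of such a leaf does not contain $l$, then it passes below $l$ at one of the outer passages or above $l$ at the middle one. Hence, the leaf goes through a passage.
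\item Each passage is blocked by an almost vertical leaf of $v$. Thus, the hyperplanes of the almost horizontal leaves contain $l$ exactly.
\item These leaves then have a common limit point on $\partial\Omega$, and $\nabla v$ is discontinuous at this point.
\end{enumerate}

\subsection{Notation}
\noindent A domain is a connected open set. We write $\clos X$ for the closure of $X$, and $X\Subset Y$ if $\clos X$ is a compact subset of $Y$.

\noindent The inclusion $v\in C^k(\clos\Omega)$ means that the derivatives of $v$ of order at most $k$ extend continuously to $\clos\Omega$.

\noindent Hyperplanes are affine. A sequence of hyperplanes converges if the coefficients of their suitably normalized equations converge.

\part{On leaves of isometric immersions}
\section{Definition of leaves and their properties}
In this section, $\Omega\subseteq\R^n$ is a bounded Lipschitz domain and $v\in\Iso(\Omega)$.

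\begin{Th}[see~\cite{LiuPak}, Theorem 1.4]\label{developability}
The mapping $v$ is continuously differentiable in $\Omega$. For each $a\in\Omega$, either $\nabla v$ is constant near $a$, or there is exactly one hyperplane $P\ni a$ such that $\nabla v$ is constant on the connected component of $a$ in $P\cap\Omega$.
\end{Th}

\begin{Def}
Let $Z(v)$ be the set of points of $\Omega$ near which $\nabla v$ is not constant. For $a\in Z(v)$, we denote the hyperplane from Theorem~\ref{developability} by $P(a,v)$. The connected component of $a$ in $P(a,v)\cap\Omega$ is called the leaf of $a$ and is denoted by $E(a,v)$. We omit $v$ when it is clear from the context.
\end{Def}

The set $Z(v)$ and all the leaves are closed in $\Omega$.

\begin{Le}\label{touching}
Assume that $v\in C^1(\clos\Omega)$. If $a,b\in Z$ and the closures of $E(a)$ and $E(b)$ intersect, then $|v(a)-v(b)|=|a-b|$.
\end{Le}
\begin{proof}
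The affine mapping $L_a(q)=v(a)+\nabla v(a)(q-a)$ preserves distances. Since $E(a)$ is a connected open subset of a hyperplane, we have $v=L_a$ and $\nabla v=\nabla L_a$ on $E(a)$, and hence on its closure. The same is true for $b$. Thus, $L_a$ and $L_b$ have equal values and gradients at some point, and so they coincide. It remains to note that $v(a)=L_a(a)$ and $v(b)=L_b(b)$.
\end{proof}

The next fact is familiar from~\cite{Pakzad,LiuPak}. We deduce it from Theorem~\ref{developability} for completeness; it is needed only in Part~\ref{partappr}.

\begin{Le}\label{lamination}
The hyperplane $P(a)$ depends continuously on $a\in Z$. If $a\in Z$ and $b\in E(a)$, then $b\in Z$ and $E(b)=E(a)$. In particular, distinct leaves are disjoint.
\end{Le}
\begin{proof}
Let $a_k\in Z$ tend to $a\in Z$, and let $P(a_k)$ tend to a hyperplane $P$. Take a point $b$ in the component of $a$ in $P\cap\Omega$, and let $b_k$ be its orthogonal projection onto $P(a_k)$. Projecting a path that joins $a$ to $b$ in $P\cap\Omega$, we see that $b_k\in E(a_k)$ for large $k$. Therefore,
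\begin{equation}\label{transport}
\nabla v(b_k)=\nabla v(a_k),\qquad b_k\to b.
\end{equation}
In the limit we get $\nabla v(b)=\nabla v(a)$. The uniqueness in Theorem~\ref{developability} yields $P=P(a)$, and continuity follows by compactness.

Now let $b\in E(a)$. In any ball centered at $a$, the gradient is continuous and nonconstant, so it takes uncountably many values there. On $\Omega\setminus Z$ it takes at most countably many values. Hence, we may choose the points $a_k\in Z$ above so that $\nabla v(a_k)\ne\nabla v(a)$. Then~\eqref{transport} shows that $b\in Z$, and uniqueness gives $P(b)=P(a)$.
\end{proof}

\part{On the failure of density}
In this part, $n\ge 3$. We write points of $\R^n$ as $(x,y,z,w)$, where $x,y,z\in\R$ and $w\in\R^{n-3}$; for $n=3$, one should put $w=0$ everywhere. The polar coordinates of $(x,y)$ are denoted by $(r,\theta)$.

\section{The cone}\label{seccone}
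Define the mapping $u$ on the set $\{r>0\}$ by the formula
\begin{equation}\label{cone}
u(x,y,z,w)=(r\gamma(\theta),z,w),\qquad \gamma(\theta)=\tfrac12\big(\cos2\theta,\ \sin2\theta,\ \sqrt3\big).
\end{equation}
This is the standard conical immersion, which also appears in Remark 1.6 of~\cite{LiuPak}. It is real analytic, and it is isometric because $|\gamma|=|\gamma'|=1$. Let $e_\theta=(-\sin\theta,\cos\theta,0,0)$. Since $|\gamma+\gamma''|=\sqrt3$, we have
\begin{equation}\label{hessian}
|\nabla^2u(e,e)|=\frac{\sqrt3}{r}\langle e,e_\theta\rangle^2,\qquad e\in\R^n.
\end{equation}
Further, $\langle\gamma(\theta),\gamma(\theta')\rangle=\frac12(1+\cos^2(\theta-\theta'))$. Thus, for points $a$ and $a'$ with polar coordinates $(r,\theta)$ and $(r',\theta')$,
\begin{equation}\label{shortening}
|a-a'|^2-|u(a)-u(a')|^2=rr'\big(1-\cos(\theta-\theta')\big)^2.
\end{equation}

\begin{Le}\label{limitleaves}
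Let $\Omega\subseteq\{r>0\}$ be a bounded Lipschitz domain, let $v_k\in\Iso(\Omega)$ tend to $u$ in $L^1(\Omega)$, and let $a\in\Omega$. Then the convergence is locally uniform, and for large $k$ there are points $a_k\in Z(v_k)$ such that $a_k\to a$ and the hyperplanes $P(a_k,v_k)$ tend to the hyperplane that contains $a$ and the subspace $\{r=0\}$.
\end{Le}
\begin{proof}
The mappings $v_k$ are $1$-Lipschitz on every ball contained in $\Omega$, which gives locally uniform convergence. By~\eqref{hessian}, the mapping $u$ is not affine on any ball. Consequently, $\dist(a,Z(v_k))\to0$, and we can choose $a_k\in Z(v_k)$ tending to $a$.

Let $P$ be a limit of a subsequence of $P(a_k,v_k)$, and let $O\Subset\Omega$ be a ball centered at $a$. For large $k$, the mapping $v_k$ is affine on $P(a_k,v_k)\cap O$. Hence, $u$ is affine on $P\cap O$. By~\eqref{hessian}, the hyperplane $P$ is orthogonal to the vector $e_\theta$ taken at $a$. Since $a\in P$, it is the hyperplane described in the lemma.
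\end{proof}

\section{Construction of the domain}\label{secdomain}
\subsection{The floor of a passage}
\begin{Def}
Let $g\colon\R\to[-1,1]$ be a nondecreasing function equal to $-1$ on $(-\infty,0)$, and let $\psi\colon\R\times\R^{n-3}\to[0,1]$ be continuous. We call the pair $(g,\psi)$ a profile if for each $t\in(-1,1)$ there is a number $\zeta(t)\in[0,1]$ such that
\begin{equation}\label{profile}
\psi(\zeta(t),0)=0,\qquad g\le t\ \text{ on }(-\infty,\zeta(t)),\qquad g\ge t\ \text{ on }(\zeta(t),+\infty).
\end{equation}
The floor of the profile is the function
\begin{equation}
f(x,z,w)=\psi(z,w)+\int_{z-x}^{z}g(s)\,ds.
\end{equation}
\end{Def}

\begin{Le}\label{floor}
The floor has the following properties.
\begin{enumerate}
\item It is $1$-Lipschitz in $x$, and $|f(x,z,w)-\psi(z,w)|\le|x|$.
\item The inequality $f(x,\zeta(t),0)\le tx$ holds for all $x\in\R$ and $t\in(-1,1)$.
\item If $z\le 3$, then $-8\le f(8,z,0)\le-1$.
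\end{enumerate}
\end{Le}
\begin{proof}
The first property follows from $|g|\le1$. The second follows from~\eqref{profile}: one uses $g\le t$ for positive $x$ and $g\ge t$ for negative $x$. If $z\le3$, then $g=-1$ on a part of $[z-8,z]$ of length at least $5$. So the integral of $g$ over this segment lies between $-8$ and $-2$, which gives the third property.
\end{proof}

\begin{Ex}\label{exsmooth}
Let $n\ge4$. Take a smooth nondecreasing function $g$ equal to $-1$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$, and put $\psi(z,w)=|w|^2/(1+|w|^2)$. This is a profile, its floor is infinitely smooth, and $\log\psi$ is locally integrable.
\end{Ex}

For $n=3$, the variable $w$ is absent, and we make $\psi$ vanish on a Cantor set of measure zero. We use a set satisfying Carleson's entropy condition~\cite{Carleson}.

\begin{Le}\label{excantor}
For $n=3$, there is a profile such that $\log\psi$ is locally integrable and $f\in C^{1,\alpha}_{\mathrm{loc}}(\R^2)$ for all $\alpha<1$.
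\end{Le}
\begin{proof}
Let $S\subseteq[0,1]$ be the symmetric Cantor set whose generation number $k\ge0$ consists of $2^k$ segments of length $d_k=2^{-k}(k+1)^{-2}$. Let $g$ be the corresponding Cantor staircase: it is continuous, equals $-1$ to the left of $0$ and $1$ to the right of $1$, is constant on each gap of $S$, and grows by $2^{1-k}$ on each segment of generation $k$. If $d_{k+1}\le|z-z'|\le d_k$, then the segment with endpoints $z$ and $z'$ meets at most two segments of generation $k$. Hence,
\begin{equation}
|g(z)-g(z')|\le 2^{2-k}\le C_\alpha d_{k+1}^{\alpha}\le C_\alpha|z-z'|^\alpha,\qquad 0<\alpha<1.
\end{equation}

Let $d(z)=\dist(z,S)$. Put $\psi=0$ on $S$, $\psi(z)=(z-z')^2(z''-z)^2$ on each bounded gap $(z',z'')$, and $\psi=d^2/(1+d^2)$ outside $[0,1]$. Since $0\le\psi\le d^2$, the derivative $\psi'$ exists and vanishes on $S$. It is $2$-Lipschitz on the closure of each gap, and therefore on $\R$. This proves the smoothness of $f$. Since $g(S)=[-1,1]$, the pair $(g,\psi)$ is a profile.

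On $[0,1]$ we have $\psi\ge d^4$. The integral of $\log(1/d)$ over a gap of length $\Delta$ equals $\Delta(1+\log(2/\Delta))$. The $2^k$ gaps removed from the segments of generation $k$ have length $d_k-2d_{k+1}$, which is comparable to $2^{-k}(k+1)^{-3}$. Their total contribution is $O((k+1)^{-2})$, so $\log\psi$ is integrable on $[0,1]$. Its integrability on bounded sets outside this segment is clear.
\end{proof}

\subsection{The domain with three passages}
Fix a profile. For $j\in\{-1,0,1\}$, put $z_j=10j$ and $\sigma_j=(-1)^j$. We will obtain the domain from a convex body by two shears.

Let $\beta$ be a smooth convex function on $\R$ that vanishes on $(-\infty,0]$ and satisfies $\beta(1)=1$. The set
\begin{equation}
K=\Big\{(x,y,z,w)\ \Big|\ \frac{y^2}{100}+\beta(|x|-9)+\beta(|z|-20)+\beta(|w|-1)<1\Big\}
\end{equation}
is a bounded convex domain with $C^\infty$ boundary. Its points satisfy $|x|<10$ and $|y|<10$. Conversely, it contains all points with $|x|\le9$, $|y|<10$, $|z|\le20$, and $w=0$.

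Choose a smooth function $\mu\colon\R\to[0,11]$ such that $\mu(z)=0$ if $\min_j|z-z_j|\le1$ and $\mu(z)=11$ if $\min_j|z-z_j|\ge2$. Choose also a smooth function $\chi\colon\R\to[0,1]$ supported in $(-3,3)$ and equal to $1$ on $[-2,2]$. Define
\begin{gather}
m(x,z,w)=\sum_{j=-1}^{1}\sigma_j\,\chi(z-z_j)\big(10+f(x,z-z_j,w)\big),\\
\Omega=\big\{(x,y,z,w)\ \big|\ (x-\mu(z),\ y-m(x,z,w),\ z,\ w)\in K\big\}.\label{domain}
\end{gather}

\begin{Rem}\label{regularity}
The change of variables in~\eqref{domain} is a homeomorphism of $\R^n$. Both it and its inverse are as smooth as $f$. Thus, for the profiles from Example~\ref{exsmooth} and Lemma~\ref{excantor}, the set $\clos\Omega$ is diffeomorphic to a closed ball, and $\partial\Omega$ is of class $C^\infty$ and $C^{1,\alpha}$, respectively.
\end{Rem}

\begin{Le}\label{shape}
The domain $\Omega$ has the following properties.
\begin{enumerate}
\item If $(x,y,z,w)\in\Omega$, then either $x>1$ or $\sigma_jy>f(x,z-z_j,w)$ for some $j$.
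\item If $|x|\le8$, $|y|\le2$, $|z-z_j|\le1$, and $\sigma_jy>f(x,z-z_j,0)$, then $(x,y,z,0)\in\Omega$.
\item If $|z|\le11$, then $(8,0,z,0)\in\Omega$.
\end{enumerate}
\end{Le}
\begin{proof}
If $|z-z_j|\le2$, then the inequality $|y-m|<10$ means that
\begin{equation}\label{slab}
f(x,z-z_j,w)<\sigma_jy<f(x,z-z_j,w)+20.
\end{equation}
If $\min_j|z-z_j|\ge2$, then the points of $\Omega$ satisfy $|x-11|<10$. This proves the first property. Under the assumptions of the second, $\mu(z)=0$ and $f\ge-8$; therefore,~\eqref{slab} holds, and the point lies in $\Omega$. Finally, at most one summand in the formula for $m$ is nonzero at a given point, so Lemma~\ref{floor} gives $|m(8,z,0)|\le9$. Since $|8-\mu(z)|\le8$, the third property follows.
\end{proof}

\begin{Cor}\label{energy}
The domain $\Omega$ lies in $\{r>0\}$. If $\log\psi$ is locally integrable, then $u\in\Iso(\Omega)$. If $p>2$ and $\psi^{2-p}$ is locally integrable, then $u\in W^{2,p}(\Omega)$.
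\end{Cor}
\begin{proof}
By the first items of Lemmas~\ref{floor} and~\ref{shape}, at each point of $\Omega$ either $r>1$ or
\begin{equation}
2r\ge|x|+|y|>\psi(z-z_j,w)\ge0
\end{equation}
for some $j$. In particular, $r>0$. The mappings $u$ and $\nabla u$ are bounded on $\Omega$, and by~\eqref{hessian} it remains to integrate $r^{-p}$. Let $\Omega$ lie in the ball of radius $R>1$ centered at the origin. Then
\begin{equation}
\int_\Omega r^{-p}\le|\Omega|+2\pi\sum_{j=-1}^1\ \int_{|(z,w)|\le R}\ \int_{\psi(z-z_j,w)/2}^{R}r^{1-p}\,dr\,dz\,dw.
\end{equation}
The inner integral equals $\log(2R/\psi)$ for $p=2$ and is $O(\psi^{2-p})$ for $p>2$.
\end{proof}

\section{On hyperplane sections of the domain}\label{secsections}
By the third item of Lemma~\ref{shape}, we may fix a number $\eta\in(0,\frac1{100})$ such that
\begin{equation}\label{spine}
(8,y,z,0)\in\Omega\quad\text{whenever}\quad|y|\le20\eta,\ |z|\le11.
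\end{equation}

\begin{Def}
A hyperplane $P$ is called almost horizontal if it is given by an equation
\begin{equation}\label{horizontal}
y=tx+\lambda_0+\lambda_1z+\langle\lambda_2,w\rangle,\qquad|t|,|\lambda_0|,|\lambda_1|<\eta.
\end{equation}
By $H(P)$ we denote the component of $P\cap\Omega$ that contains the point of $P$ with $x=8$, $z=0$, $w=0$.
\end{Def}

\begin{Def}
A hyperplane $Q$ is called almost vertical if it is given by an equation
\begin{equation}
x=t'y+\lambda'_0+\lambda'_1z+\langle\lambda'_2,w\rangle,\qquad|t'|,|\lambda'_0|,|\lambda'_1|<\eta.
\end{equation}
By $V_j(Q)$ we denote the component of $Q\cap\Omega$ that contains the point of $Q$ with $y=2\sigma_j$, $z=z_j$, $w=0$.
\end{Def}

The point in the first definition lies in $\Omega$ by~\eqref{spine}. For the second definition, this is checked in the proof of the following lemma. The lemma says that $V_j(Q)$ blocks the passage number $j$.

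\begin{Le}\label{wall}
Let $Q$ be almost vertical, and let $q=(x,y,z,0)\in Q$. If $|y|\le2$, $|z-z_j|\le1$, and $\sigma_jy>f(x,z-z_j,0)$, then $q\in V_j(Q)$.
\end{Le}
\begin{proof}
Consider the part of $Q$ where $|y|\le2$, $|z-z_j|\le1$, and $w=0$, with $y$ and $z$ as coordinates. On this set $|x|\le14\eta<\frac12$, whence $f(x,z-z_j,0)\le\frac32$. By the second item of Lemma~\ref{shape}, its side $\{\sigma_jy=2\}$ lies in $\Omega$, and thus in $V_j(Q)$. Move from $q$ to this side, keeping $z$ fixed. Since $|t'|<1$ and $f$ is $1$-Lipschitz in $x$, the difference $\sigma_jy-f(x,z-z_j,0)$ increases along the way. So the whole path lies in $\Omega$.
\end{proof}

Let $o=(0,0,\zeta(-\frac12),0)$.

\begin{Le}\label{pinning}
Let $P$ be an almost horizontal hyperplane, and let $Q_{-1},Q_0,Q_1$ be almost vertical hyperplanes. Assume that $H(P)$ intersects none of the sets $V_j(Q_j)$. Then $P$ contains the $z$-axis, and $o\in\clos H(P)$.
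\end{Le}
\begin{proof}
Let $P$ be given by~\eqref{horizontal}, and put $\lambda(z)=\lambda_0+\lambda_1z$. The points of $P$ with $|x|\le8$, $|z|\le11$, and $w=0$ satisfy $|y|\le20\eta<1$. In particular, by~\eqref{spine},
\begin{equation}\label{spineP}
\{(8,\ 8t+\lambda(z),\ z,\ 0)\mid|z|\le11\}\subseteq H(P).
\end{equation}

{\bf 1) The function $\lambda$ vanishes.}

Put $c_j=z_j+\zeta(\sigma_jt)$. Suppose that $\sigma_j\lambda(c_j)>0$ for some $j$, and consider the segment
\begin{equation}
T=\{(x,\ tx+\lambda(c_j),\ c_j,\ 0)\mid|x|\le8\}\subseteq P.
\end{equation}
By the second item of Lemma~\ref{floor}, its points satisfy
\begin{equation}\label{above}
\sigma_jy>\sigma_jtx\ge f(x,c_j-z_j,0).
\end{equation}
Hence, $T\subseteq\Omega$ by Lemma~\ref{shape}, and $T\subseteq H(P)$ by~\eqref{spineP}. The endpoints of $T$ lie on different sides of $Q_j$. By~\eqref{above} and Lemma~\ref{wall}, the point of $T\cap Q_j$ belongs to $V_j(Q_j)$, contrary to the assumption.

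Thus, $\lambda(c_{-1})\ge0$, $\lambda(c_0)\le0$, and $\lambda(c_1)\ge0$. Since $\lambda$ is affine and $c_{-1}<c_0<c_1$, it is identically zero.

{\bf 2) The point $o$ lies in $\clos H(P)$.}

For $0<x\le8$, we have $tx>-x/2\ge f(x,\zeta(-\frac12),0)$. By Lemma~\ref{shape} with $j=0$, the points $(x,tx,\zeta(-\frac12),0)$ lie in $\Omega$. By the first step and~\eqref{spineP}, they lie in $H(P)$. They tend to $o$ as $x\to0$.
\end{proof}

\section{The non-density theorem}\label{secmain}
\begin{Th}\label{mainth}
For every $n\ge3$, there exist a bounded domain $\Omega\subseteq\R^n$, a mapping $u\in\Iso(\Omega)$, and a number $\delta>0$ such that
\begin{equation}\label{gap}
\|v-u\|_{L^1(\Omega)}\ge\delta\quad\text{for all}\quad v\in\Iso(\Omega)\cap C^1(\clos\Omega).
\end{equation}
The closure of $\Omega$ is diffeomorphic to a closed ball. Its boundary is of class $C^\infty$ if $n\ge4$, and of class $C^{1,\alpha}$ for all $\alpha<1$ if $n=3$.
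\end{Th}
\begin{proof}
Take the profile from Example~\ref{exsmooth} if $n\ge4$, and the one from Lemma~\ref{excantor} if $n=3$. Define $\Omega$ by~\eqref{domain} and $u$ by~\eqref{cone}. In view of Remark~\ref{regularity} and Corollary~\ref{energy}, only~\eqref{gap} needs a proof. Suppose that mappings $v_k\in\Iso(\Omega)\cap C^1(\clos\Omega)$ tend to $u$ in $L^1(\Omega)$.

Apply Lemma~\ref{limitleaves} to the five points
\begin{equation}
a=(8,0,0,0),\qquad a'=(8,4\eta,0,0),\qquad b^j=(0,2\sigma_j,z_j,0),\quad j=-1,0,1,
\end{equation}
of $\Omega$. We obtain points $a_k,a'_k,b^j_k\in Z(v_k)$ converging to them. The corresponding hyperplanes $P_k$, $P'_k$, $Q^j_k$ converge to $\{y=0\}$, $\{y=\eta x/2\}$, $\{x=0\}$, respectively. So, for large $k$, the first two are almost horizontal and the other three are almost vertical. Both $a_k$ and the point of $P_k$ that defines $H(P_k)$ tend to $a$; hence, for large $k$ they are joined by a segment in $P_k\cap\Omega$. The same applies to the other four points, and therefore
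\begin{equation}\label{five}
E(a_k,v_k)=H(P_k),\qquad E(a'_k,v_k)=H(P'_k),\qquad E(b_k^j,v_k)=V_j(Q_k^j).
\end{equation}

In each of the pairs $(a,a')$, $(a,b^j)$, $(a',b^j)$, the two points have different polar angles. By~\eqref{shortening}, the mapping $u$ strictly decreases the distance between them. By locally uniform convergence, $v_k$ strictly decreases the distances in the pairs $(a_k,a_k')$, $(a_k,b_k^j)$, $(a_k',b_k^j)$ once $k$ is large. Fix such a $k$. Lemma~\ref{touching} and~\eqref{five} show that neither $H(P_k)$ nor $H(P'_k)$ intersects any of the sets $V_j(Q_k^j)$, and that
\begin{equation}
\clos H(P_k)\cap\clos H(P'_k)=\varnothing.
\end{equation}
However, by Lemma~\ref{pinning}, this intersection contains the point $o$. This contradiction proves the theorem.
\end{proof}

In particular, variational problems on $\Iso(\Omega)$ may exhibit the Lavrentiev phenomenon.

\begin{Cor}
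Let $\Omega$ and $u$ be as in Theorem~\ref{mainth}. For sufficiently large $\Lambda$, the infimum of the functional $\int_\Omega(|\nabla^2v|^2+\Lambda|v-u|)$ over $\Iso(\Omega)$ is strictly smaller than its infimum over $\Iso(\Omega)\cap C^1(\clos\Omega)$.
\end{Cor}
\begin{proof}
The first infimum does not exceed $\int_\Omega|\nabla^2u|^2$, and the second is at least $\Lambda\delta$.
\end{proof}

\begin{Rem}
For $n\ge4$, Corollary~\ref{energy} gives $u\in W^{2,p}(\Omega)$ for all $p<(n+1)/2$. Thus, for any finite $p\ge2$, density fails for $W^{2,p}$ isometric immersions of smooth domains of sufficiently high dimension.
\end{Rem}

\part{On approximation by smooth isometric immersions}\label{partappr}
\section{Smoothing of the second fundamental form}
In this section, $U\subseteq\R^n$, $n\ge2$, is a bounded domain with smooth boundary, $u$ is an arbitrary element of $\Iso(U)$, and $D\Subset U$ is a domain. The set $Z$ and the leaves are those of $u$ in $U$. Let $N$ be the unit normal for which the matrix $R=(\partial_1u,\dots,\partial_nu,N)$ belongs to $SO(n+1)$. The second fundamental form of $u$ is the matrix field $A_{ij}=\langle\partial_i\partial_ju,N\rangle$. Differentiating the orthogonality relations, we get
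\begin{equation}\label{frame}
\partial_i\partial_ju=A_{ij}N,\qquad\partial_jN=-\sum_{i=1}^nA_{ij}\partial_iu
\end{equation}
almost everywhere (see Section 2 of~\cite{LiuPak}).

\begin{Def}
A $C^\infty$ field $\widetilde A$ of symmetric $n\times n$ matrices is called admissible if its rank is at most one at every point and $\partial_k\widetilde A_{ij}=\partial_j\widetilde A_{ik}$ for all $i,j,k$.
\end{Def}

These two conditions are the Gauss and Codazzi equations for the flat metric. Our aim is to approximate $A$ by admissible fields. We first do this near a single leaf.

\subsection{The band around a leaf}
\begin{Le}\label{band}
Let $E$ be a leaf that intersects $\clos D$. Choose Euclidean coordinates $(\xi,h)\in\R^{n-1}\times\R$ such that $E\subseteq\{h=0\}$ and $0\in E\cap\clos D$. There exist a bounded domain $M\subseteq\R^{n-1}$, numbers $s_-\le0\le s_+$ and $C\ge1$, and affine functions $\ell_s$, $s\in\R$, whose graphs $\Pi_s$ over $\clos M$ have the following properties.
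\begin{enumerate}
\item If $s'<s$, then $C^{-1}(s-s')\le\ell_s-\ell_{s'}\le C(s-s')$ on $\clos M$. The gradients $\nabla\ell_s$ are bounded uniformly in $s$.
\item For $s\in[s_-,s_+]$, the graph $\Pi_s$ lies in $U$, the gradient of $u$ is constant on it, and its part over $\partial M$ does not intersect $\clos D$.
\item For $s\in[s_-,s_+]$, the graph $\Pi_s$ either lies in a leaf or does not intersect $Z$. The graphs $\Pi_{s_-}$ and $\Pi_{s_+}$ lie in leaves.
\item The union of $\Pi_s$ over $s\in[s_-,s_+]$ contains a neighborhood of $E\cap\clos D$ in $Z$.
\end{enumerate}
\end{Le}
\begin{proof}
We regard $E$ as a domain in $\R^{n-1}$. The set $E\cap\clos D$ is compact, so it lies in a domain $M\Subset E$. Let $\rho>0$ be so small that the open $\rho$-neighborhood $M'$ of $M$ satisfies $M'\Subset E$. Choose $\varepsilon>0$ such that $M'\times[-\varepsilon,\varepsilon]\subseteq U$ and $\partial M\times[-\varepsilon,\varepsilon]$ does not intersect $\clos D$.

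By Lemma~\ref{lamination} and compactness, there is a number $\delta\in(0,\varepsilon)$ such that, for every $a\in Z\cap(\clos M\times[-\delta,\delta])$, the hyperplane $P(a)$ is the graph of an affine function bounded by $\varepsilon$ in absolute value on $M'$. Let $\mathcal L$ be the family of these functions; it contains zero. The graph of each of them over $M'$ is a connected subset of $U$, and so lies in a leaf. Since distinct leaves are disjoint, the difference of two distinct functions from $\mathcal L$ does not vanish on $M'$.

If an affine function $\varphi$ is positive on $M'$, then $\rho|\nabla\varphi|\le\varphi(\xi)$ for all $\xi\in\clos M$. Hence, the ratio of any two of its values on $\clos M$ is at most $C=1+\rho^{-1}\diam M$. Thus, we may label each function $\ell\in\mathcal L$ by the number $s=\ell(0)$, and the inequalities of the first item hold for these labels. In particular,
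\begin{equation}\label{harnack}
C^{-1}|s|\le|\ell_s|\le C|s|\quad\text{on }\clos M.
\end{equation}

The set $\Sigma$ of labels with $|s|\le\delta/C$ coincides with $\{s\mid|s|\le\delta/C,\ (0,s)\in Z\}$ and is therefore compact. Let $s_-=\min\Sigma$ and $s_+=\max\Sigma$. We keep the functions $\ell_s$ with $s\in\Sigma$, interpolate linearly in $s$ on each bounded gap of $\Sigma$, and put $\ell_s=\ell_{s_\pm}+s-s_\pm$ on the two unbounded gaps. This family satisfies the first item.

By~\eqref{harnack}, the graphs $\Pi_s$ with $s\in[s_-,s_+]$ lie in $\clos M\times[-\delta,\delta]$. A point of $Z$ on one of them belongs to the graph of a function from $\mathcal L$. Since $\mathcal L$ is ordered by its labels, the label of this function lies in $[s_-,s_+]$, and hence in $\Sigma$. This proves the third item. The union of the graphs $\Pi_s$ over a bounded gap of $\Sigma$ is connected and does not intersect $Z$, so $\nabla u$ is constant on it. This completes the proof of the second item. Finally, by~\eqref{harnack}, any point $(\xi,h)\in Z$ with $\xi\in M$ and $|h|<\delta/C^2$ lies on $\Pi_s$ for some $s\in\Sigma$, which gives the fourth item.
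\end{proof}

We call the open set $B=\{(\xi,h)\mid\xi\in M,\ \ell_{s_-}(\xi)<h<\ell_{s_+}(\xi)\}$ the band of the leaf $E$. It is empty if $s_-=s_+$.

\begin{Le}\label{smoothband}
In the setting of Lemma~\ref{band}, let $\Theta\subseteq[s_-,s_+]$ be a finite set. Then $A$ is a limit in $L^2(B)$ of admissible fields on $M\times\R$, each of which vanishes within some positive distance of the graphs $\Pi_s$, $s\in\Theta$.
\end{Le}
\begin{proof}
{\bf 1) A formula for $A$.}

Define $\tau\colon\clos M\times\R\to\R$ by the equation $h=\ell_{\tau(\xi,h)}(\xi)$. By the first item of Lemma~\ref{band}, the change of variables $(\xi,h)\mapsto(\xi,\tau)$ is bi-Lipschitz, and the coefficients of $\ell_s$ are Lipschitz in $s$. Put $\nu(s)=(-\nabla\ell_s,1)$ and $\dot\ell_s=\partial_s\ell_s$. Then, almost everywhere,
\begin{equation}\label{gradtau}
\nabla\tau=\frac{\nu(\tau)}{\dot\ell_\tau(\xi)},\qquad C^{-1}\le\dot\ell_s\le C.
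\end{equation}
On $B$, both $\nabla u$ and $N$ are functions of $\tau$; by the change of variables, these functions of one variable belong to $W^{1,2}(s_-,s_+)$. The chain rule gives $A=X(\tau)\otimes\nabla\tau$ for some $X\in L^2((s_-,s_+);\R^n)$. Since $A$ is symmetric, $X(s)$ is parallel to $\nu(s)$ for almost all $s$. Thus,
\begin{equation}\label{normalform}
A=\kappa(\tau)\,\nu(\tau)\otimes\nabla\tau,\qquad\int_B|A|^2=\int_{s_-}^{s_+}\int_M\frac{\kappa(s)^2|\nu(s)|^4}{\dot\ell_s(\xi)}\,d\xi\,ds,
\end{equation}
where $\kappa\in L^2(s_-,s_+)$. The second formula is valid for any field given by the first. Hence, it suffices to approximate a field of the form~\eqref{normalform} in which $\kappa$ is smooth and compactly supported in $(s_-,s_+)\setminus\Theta$. We denote this field by $A^\circ$.

{\bf 2) Mollification of the leaves.}

Let $\ell^\varepsilon_s$ be the standard mollification of $\ell_s$ in the variable $s$. These are affine functions of $\xi$ with $C^{-1}\le\dot\ell_s^\varepsilon\le C$ on $\clos M$. Define $\tau_\varepsilon$ and $\nu_\varepsilon$ from them as above. The functions $\tau_\varepsilon$ are smooth, satisfy the analog of~\eqref{gradtau}, and converge to $\tau$ uniformly. The field
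\begin{equation}
A_\varepsilon=\kappa(\tau_\varepsilon)\,\nu_\varepsilon(\tau_\varepsilon)\otimes\nabla\tau_\varepsilon=\nabla\Big(\int_0^{\tau_\varepsilon}\kappa(s)\nu_\varepsilon(s)\,ds\Big)
\end{equation}
is admissible: the first expression shows that it is symmetric and has rank at most one, and the second gives the Codazzi equations. For small $\varepsilon$, it vanishes outside $B$ and near the graphs $\Pi_s$, $s\in\Theta$.

The factors $\kappa(\tau_\varepsilon)\nu_\varepsilon(\tau_\varepsilon)$ converge uniformly, and the gradients $\nabla\tau_\varepsilon$ are bounded and converge weakly. So $A_\varepsilon\to A^\circ$ weakly in $L^2(B)$. Since $\dot\ell^\varepsilon_s\to\dot\ell_s$ for almost all $s$, the second formula in~\eqref{normalform} and dominated convergence show that the norms converge as well. Therefore, the convergence is strong.
\end{proof}

\subsection{Piecewise definition of an admissible field}
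\begin{St}\label{smoothform}
The field $A$ is a limit in $L^2(D)$ of admissible fields on $D$.
\end{St}
\begin{proof}
The set $Z\cap\clos D$ is compact. Hence, it is covered by finitely many of the neighborhoods from the fourth item of Lemma~\ref{band}. Let $B_1,\dots,B_J$ be the corresponding bands, and let $F$ be the union of the leaves that contain their graphs $\Pi_{s_\pm}$. Then $F$ has measure zero, and
\begin{equation}\label{cover}
Z\cap D\subseteq F\cup\bigcup_{j=1}^JB_j,\qquad D\cap\partial B_j\subseteq F.
\end{equation}
The open sets $W_j=B_j\setminus\bigcup_{i<j}\clos B_i$ are disjoint, and $D\cap\partial W_j\subseteq F\cap\clos B_j$. By~\eqref{cover}, the field $A$ vanishes almost everywhere in $D\setminus\bigcup_jW_j$.

Distinct graphs $\Pi_s$ of the band $B_j$ lie in distinct hyperplanes. By the third item of Lemma~\ref{band}, a leaf that intersects one of the graphs with $s\in[s_-,s_+]$ contains it. Thus, $F\cap\clos B_j$ is covered by finitely many of these graphs. Lemma~\ref{smoothband} provides an admissible field $A_j$ on $B_j$ that vanishes near $F\cap\clos B_j$ and is as close to $A$ in $L^2(B_j)$ as we wish. Define $\widetilde A=A_j$ on $D\cap W_j$ and $\widetilde A=0$ on the rest of $D$. Since $A_j$ vanishes near $D\cap\partial W_j$, the field $\widetilde A$ is admissible on $D$. Moreover, $\|\widetilde A-A\|_{L^2(D)}\le\sum_j\|A_j-A\|_{L^2(B_j)}$.
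\end{proof}

\section{The approximation theorem}
\begin{Th}\label{interior}
Let $\Omega\Subset D\Subset U$ be bounded domains in $\R^n$, $n\ge2$, and let $D$ be simply connected. For every $u\in\Iso(U)$, there are $C^\infty$ isometric immersions $v_k\colon D\to\R^{n+1}$ that converge to $u$ in $W^{2,2}(\Omega)$.
\end{Th}
\begin{proof}
Shrinking $U$, we may assume that its boundary is smooth. Let $A^k$ be admissible fields on $D$ that converge to $A$ in $L^2(D)$, see Proposition~\ref{smoothform}. By the fundamental theorem for hypersurfaces (see~\cite{KoNo}, Chapter VII, \S7), a smooth symmetric field that satisfies the Gauss and Codazzi equations on a simply connected domain is the second fundamental form of a smooth isometric immersion. Let $v_k$ be such an immersion for $A^k$, with normal $N_k$ and frame $R_k$.

Equations~\eqref{frame} can be written as $\partial_jR=R\,\omega_j(A)$, where the matrix $\omega_j(A)$ is skew-symmetric and depends on $A$ linearly. The same equations hold for $R_k$ and $A^k$. Consequently,
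\begin{equation}
\partial_j(R_kR^T)=R_k\,\omega_j(A^k-A)\,R^T\longrightarrow0\quad\text{in }L^2(D).
\end{equation}
Since $D$ is connected, a subsequence of $R_kR^T$ converges almost everywhere to a constant orthogonal matrix. After composing the mappings $v_k$ with rigid motions, we may assume that $R_k\to R$ almost everywhere and that $v_k=u$ at a fixed point of $D$. Then $\nabla v_k\to\nabla u$ and $A^k_{ij}N_k\to A_{ij}N$ in $L^2(D)$, while $v_k\to u$ locally uniformly in $D$. By~\eqref{frame}, this gives convergence in $W^{2,2}(\Omega)$.
\end{proof}

\begin{Def}
A domain $\Omega$ is called strictly star-shaped if, after a translation, it contains the origin and $\clos\Omega\subseteq c\,\Omega$ for all $c>1$.
\end{Def}

\begin{Cor}\label{star}
Let $\Omega\subseteq\R^n$, $n\ge2$, be a bounded strictly star-shaped domain, for example, a bounded convex domain. Then $\Iso(\Omega)\cap C^\infty(\clos\Omega)$ is dense in $\Iso(\Omega)$ in the norm of $W^{2,2}$.
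\end{Cor}
\begin{proof}
Let $u\in\Iso(\Omega)$. For $c>1$, the mapping $u_c(a)=c\,u(a/c)$ belongs to $\Iso(c\,\Omega)$. Since dilations are continuous in $L^2$, we have $u_c\to u$ in $W^{2,2}(\Omega)$ as $c\to1$. It remains to apply Theorem~\ref{interior} to $u_c$ with $D=\sqrt c\,\Omega$ and $U=c\,\Omega$.
\end{proof}

\section{On the remaining cases}
Two questions are not decided by our results. The first concerns three-dimensional domains of class $C^{1,1}$ or smoother. Our construction does not reach this class: if $n=3$ and $g$ is Lipschitz, then the zero set of $\psi$ has positive measure, since $g$ maps it onto a set containing $(-1,1)$, and so $\log\psi$ is not locally integrable. The second concerns approximation by mappings that are smooth only in the interior of the domain. Like~\cite{Hornung,LiuPak}, we require smoothness up to the boundary. The mapping~\eqref{cone} is itself real analytic inside $\Omega$, so Theorem~\ref{mainth} gives no information on the density of $\Iso(\Omega)\cap C^\infty(\Omega)$.

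\end{document}
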